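# Recurrence quantification with guaranteed confidence: finite-sample bounds and the detection limit for dynamical transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transitions in a dynamical system are often inferred from recurrence quantification measures in moving windows, with confidence bounds obtained by resampling the lines of the recurrence plot. We prove that this bootstrap fails: even for Gaussian white noise, it declares a given window significant with probability tending to one. We replace it by a closed-form bound for the difference of determinism, laminarity and related measures between two windows. The bound needs no resampling. Its false-alarm probability is controlled at finite sample size, simultaneously over positions and window lengths, for mixing noise and for deterministic chaos. In a record of length $N$, it asymptotically detects a jump between two regimes of duration $w$ once the jump exceeds $2\sigma\sqrt{\ln(N/w)/w}$, where $\sigma^2/w$ is the variance of the windowed measure. No test can improve the constant 2.

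## Introduction

Since its introduction by Eckmann et al. [1], the recurrence plot (RP) has grown from a visual aid into a quantitative method. Recurrence quantification analysis (RQA) condenses its line structures into measures such as determinism (DET) and laminarity (LAM) [2,3]. Changes of these measures along a record are read as dynamical transitions, and such a reading needs a significance test. Marwan, Schinkel and Kurths [4], building on [5], proposed to pool the lines of all windows and to resample them independently. Lekscha and Donner [6] later accounted for correlations between windows by means of a null model. We know of no proven error rate for these procedures.

Rigorous results come from the theory of U-statistics. Recurrence counts obey laws of large numbers and central limit theorems [7–9]. There are change-point tests for U-statistics [10,11], and block permutation tests for dependent data and their similarity graphs [12,13]. Their guarantees are asymptotic and typically require a non-degenerate limit. For independent or exchangeable observations, Jang and Walther [14] obtained finite-sample guarantees that hold whatever other changes are present, and the sharp detection constant for Gaussian means. To our knowledge, neither is available for recurrence measures of dependent or deterministic data.

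In this letter we first show that the bootstrap of [4] has the wrong scale (Theorem 1). We then derive a finite-sample replacement (Theorem 2) and prove that its sensitivity is asymptotically optimal (Theorems 3 and 4).

Several ingredients are borrowed. The difference of two within-sample edge counts of a graph is linear in the node degrees, a fact that underlies a statistic of Chu and Chen [15]. Our tail inequality is due to Pinelis [16], following Eaton and Efron [17]. Separating blocks by gaps is classical [18], and our weighting of window lengths adapts that of [14]. What is new is the combination of an exact sign symmetry for nonlinear RQA measures with a decoupling bound for RPs of deterministic orbits, and the resulting sharp detection limit.

## Recurrence Quantification Analysis

For states $x_i\in\mathbb R^m$, the RP has entries $R_{i,j}=1$ if $\|x_i-x_j\|<\varepsilon$ and $R_{i,j}=0$ otherwise. DET is the fraction of recurrence points on diagonal lines of length at least $\ell$. LAM is the corresponding fraction for vertical lines.

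Whether $(i,j)$ lies on such a line depends only on the extended states $y_i$ and $y_j$, where $y_i=(x_{i-\ell+1},\dots,x_{i+\ell-1})$. We therefore regard $y_1,\dots,y_N$ as the record. A *count* is a symmetric function $h(y,y')\in[0,1]^d$ determined by the recurrences between the components of $y$ and $y'$. A *measure* is a $C^2$ function $M$, defined on an open convex set, of the average count $s$.

For DET, $h=(a,r)$ and $M(s)=s^a/s^r$. Here $r$ indicates a recurrence point and $a$ a point on a diagonal line. For LAM, $a$ is the mean of the indicators for a vertical and a horizontal line. Mean line length, trapping time, $K_2$ estimates and the entropy of a truncated line histogram are also of this form.

We fix a locally Lipschitz vector $v(s,s')$ with
$$M(s)-M(s')=v(s,s')\cdot(s-s'),\qquad v(s,s)=\nabla M(s).\tag{1}$$
The mean of $\nabla M$ along the segment from $s'$ to $s$ always works. For a ratio we may take
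$$v=\frac{2\,(1,-\bar M)}{s^r+s'^r},\qquad \bar M=\tfrac12\,[M(s)+M(s')].$$
For a law $P$ of $y$, put $h_P(y)=\int h(y,y')P(dy')$ and $\kappa(P)=\int h_P\,dP$. The value of the measure in this regime is $M(\kappa(P))$.

To quantify memory on a stretch of the record, split it into a past $(y_i)_{i\le t}$ and a future $(y_i)_{i>t+g}$. Let $G$ be a $[0,1]$-valued function of both. Let $\mathbb E'$ denote expectation after past and future have been made independent, each keeping its law. Define $\beta(g)$ and $\theta(g)$ as the smallest numbers such that, for all $t$ and $G$,
$$|\mathbb EG-\mathbb E'G|\le\beta(g),\qquad |\mathbb EG-\mathbb E'G|\le\theta(g)\,(1+\operatorname{Lip}G).\tag{2}$$
The Lipschitz constant refers to the largest displacement of any state vector. Thus $\beta$ is the usual absolute regularity coefficient. It does not decay for deterministic chaos, whereas $\theta$ does.

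## Variance underestimation by bootstrapping

The procedure of [4] pools the line histograms of $N_{\rm w}$ windows into $\hat P(l)$. It draws from $\hat P$ as many lines as an average window contains and computes $\mathrm{DET}^*$ from them. Quantiles of $\mathrm{DET}^*$ serve as confidence bounds. This treats order $w^2$ lines as independent, although they come from only $w$ states.

Consider a stationary process with marginal $P$ and exponentially decaying $\beta$. Write $\kappa=(\kappa^a,\kappa^r)$ as a function of $\varepsilon$, and let $0<\kappa^r(\varepsilon_0)<1$. We treat two threshold rules.

(a) The threshold is $\varepsilon_0$. Put $\lambda=\kappa^a/\kappa^r$.

(b) As in [4], the threshold is tuned in each window to the recurrence rate $\kappa^r(\varepsilon_0)$. Assume that $\kappa$ is differentiable at $\varepsilon_0$ with $(\kappa^r)'>0$, and put $\lambda=(\kappa^a)'/(\kappa^r)'$.

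At $\varepsilon_0$, let $f=2(a_P-\lambda r_P)/\kappa^r$ and $\sigma^2=\lim w^{-1}\operatorname{Var}\sum_{i\le w}f(y_i)$.

**Theorem 1.** *Let $\sigma>0$, and take a fixed number $N_{\rm w}\ge2$ of consecutive disjoint windows of length $w\to\infty$. At any nominal level, DET in a given window lies outside the bootstrap interval with probability tending to 1. It exceeds the upper bound with probability tending to $1/2$.*

*Proof.* We first find the true fluctuations. The borders and the main diagonal contain only $O(w)$ of the $w^2$ entries and are negligible. Under exponential mixing, the remainder in Hoeffding's decomposition of a U-statistic is $o_p(w^{-1/2})$, with a bound that is uniform over kernels bounded by one [19]. Hence, at $\varepsilon=\varepsilon_0+uw^{-1/2}$, the average count in window $t$ is
$$s_t=\kappa+\frac{u\kappa'}{\sqrt w}+\frac2w\sum_{i\in\text{window }t}\big(h_P(y_i)-\kappa\big)+o_p(w^{-1/2}),$$
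with the right side evaluated at $\varepsilon_0$. Rule (a) needs only $u=0$. For $u\neq0$, the change of $h_P$ between $\varepsilon_0$ and $\varepsilon$ is bounded, has constant sign and has vanishing mean. By mixing, its partial sums have variance $o(w)$, which justifies evaluating $h_P$ at $\varepsilon_0$.

Since $s_t$ is monotone in $\varepsilon$, the expansion is uniform for bounded $u$. Under rule (b) we solve it for the $u$ that gives the prescribed recurrence rate. Both rules yield
$$\mathrm{DET}(t)=\frac{\kappa^a}{\kappa^r}+\frac1w\sum_{i\in\text{window }t}\big(f(y_i)-\mathbb Ef\big)+o_p(w^{-1/2}).$$
By the invariance principle for mixing sequences, these sums are asymptotically independent and normal. The value $\hat D$ of DET for the pooled histogram is an average of the $\mathrm{DET}(t)$ with weights tending to $1/N_{\rm w}$. Therefore
$$\sqrt w\,\big(\mathrm{DET}(t)-\hat D\big)\Rightarrow\mathcal N\big(0,\sigma^2(1-1/N_{\rm w})\big).\tag{3}$$

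We next bound the bootstrap fluctuations. Choose $\varepsilon_1$ with $\kappa^r(\varepsilon_1)<1$ that bounds all thresholds with probability tending to one. Let $\rho_L$ be the probability that two independent copies of the process stay within $\varepsilon_1$ for $L$ steps. The pair of copies is ergodic, so $\rho_L\to0$.

By mixing, the expected number $T_L$ of entries that start a diagonal run of length $L$ at threshold $\varepsilon_1$ is $N_{\rm w}w^2(\rho_L+o(1))$. A line of length $l\ge2L$ contains at least $l/2$ such entries, and $l\le w$. Hence
$$\mathbb E\Big[\mathbf 1_{\{\text{all thresholds}\le\varepsilon_1\}}\sum_l l^2\hat P(l)\Big]\le 2LN_{\rm w}w^2+2wT_L .$$
Letting $w\to\infty$ and then $L\to\infty$ gives $\sum_l l^2\hat P(l)=o_p(w^3)$.

For the resampled lengths $l^*$ we have
$$\mathrm{DET}^*-\hat D=\frac{\sum l^*\,(\mathbf 1_{\{l^*\ge\ell\}}-\hat D)}{\sum l^*}.$$
Given the data, the numerator has mean zero and the denominator has mean $w^2(\kappa^r+o_p(1))$. Both have variance at most $\sum_l l^2\hat P(l)$. By Chebyshev's inequality, every fixed bootstrap quantile equals $\hat D+o_p(w^{-1/2})$. Comparison with (3) proves the claim. ∎

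The condition $\sigma>0$ holds already for scalar Gaussian white noise with $\ell=2$. Let $p_i$ be the probability that an independent value falls within $\varepsilon_0$ of $x_i$. Then
$$r_P=p_i,\qquad a_P=p_i\,(p_{i-1}+p_{i+1}-p_{i-1}p_{i+1}).$$
Expand $f$ in the centred variables $p_i-\kappa^r$. The triple product is uncorrelated with its own shifts and with all lower-order terms. Thus $\sigma^2\ge4(\operatorname{Var}p_i)^3/(\kappa^r)^2>0$ under either rule.

## Confidence bounds by block exchange

Divide the record into $n=\lfloor N/(b+g)\rfloor$ cells. Each cell consists of a discarded gap of $g$ states followed by a *block* of $b$ states. A *pair* $I$ consists of two disjoint windows of $k\ge2$ cells each, with blocks $L_1,\dots,L_k$ and $R_1,\dots,R_k$. Its null hypothesis is

$\mathcal H_0(I)$: the record is stationary on the stretch spanned by the two windows.

Both windows use the threshold $\varepsilon_I=\hat\varepsilon_I+\eta U$. Here $\hat\varepsilon_I$ is either a constant or a prescribed order statistic of the distances $\|x_i-x_j\|$ over all $2k$ blocks. The second choice fixes the joint recurrence rate. The variable $U$ is uniform on $[0,1]$ and independent of the data. The small jitter $\eta\ge0$ serves to cover deterministic systems.

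Let $H(B,B')$ be the average of $h(y,y')$ over $y\in B$ and $y'\in B'$. Define
$$s_L=\frac1{k(k-1)}\sum_{i\ne j}H(L_i,L_j),$$
and $s_R$ likewise. Omitting pairs of states from the same block plays the role of a Theiler window. The basic quantities are the block row sums
$$c_i=\frac1{k-1}\sum_{j\ne i}\big[H(L_i,L_j)+H(L_i,R_j)-H(R_i,L_j)-H(R_i,R_j)\big].\tag{4}$$

Fix a family of pairs in advance, with levels $\alpha_I$ summing to at most $\alpha<1$. Define $q_I$ by $(2e^3/9)\,\mathbb P(\chi^2_d\ge q_I)=\alpha_I$. With $\hat v=v(s_L,s_R)$, we *flag* the pair $I$ if
$$|M(s_L)-M(s_R)|>W_I:=\frac1k\Big[q_I\sum_{i=1}^k(\hat v\cdot c_i)^2\Big]^{1/2}.\tag{5}$$
If $M$ is undefined in either window, the pair is not flagged. For DET and LAM we have $d=2$ and $q_I=2\ln[2e^3/(9\alpha_I)]$.

The error due to memory is
$$\delta_I=2k\min\Big\{\beta(g),\ \theta(g)\big[1+32(kb\ell)^2/\eta\big]\Big\},\tag{6}$$
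with the coefficients of the stretch spanned by $I$. For $\eta=0$ only the first term is used.

**Lemma.** *Let an event be determined by the recurrences among the states in the blocks of $I$. Its probability changes by at most $\delta_I$ if the blocks are replaced by independent blocks with the same individual laws.*

*Proof.* Let $G$ be the probability of the event given the blocks, that is, its average over $U$. Suppose every state vector moves by at most $\xi$. Then each distance, and hence $\hat\varepsilon_I$, changes by at most $2\xi$. A given recurrence therefore changes only for $U$ in a set of length at most $4\xi/\eta$. There are at most $4kb\ell$ state vectors and $8(kb\ell)^2$ distances, so $\operatorname{Lip}G\le32(kb\ell)^2/\eta$.

Now detach the blocks one at a time, from left to right. Averaging over the blocks already detached preserves the range of $G$ and its Lipschitz bound. The next block is separated from all later ones by a gap of at least $g$. Each of the $2k-1$ steps thus costs at most either bound in (2). ∎

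**Theorem 2.** *For every $N$, $b$ and $g$,*
$$\mathbb P\big(\text{some pair satisfying }\mathcal H_0(I)\text{ is flagged}\big)\le\alpha+\sum_{I:\ \mathcal H_0(I)\text{ holds}}\delta_I .\tag{7}$$
*The bound holds simultaneously for all measures built on the same $d$ counts.*

*Proof.* By symmetry of $H$, the mixed terms of (4) cancel in the sum over $i$. With (1) this gives the exact identity
$$M(s_L)-M(s_R)=\frac1k\sum_{i=1}^k\hat v\cdot c_i .\tag{8}$$

Exchange the blocks $L_i$ and $R_i$. The threshold is unchanged and $c_i$ changes sign. Every other $c_j$ is unchanged, because it involves these two blocks only through $H(\cdot,L_i)+H(\cdot,R_i)$.

Assume $\mathcal H_0(I)$ and, for the moment, that the blocks are independent. Exchanges then preserve their joint law. Hence $(c_1,\dots,c_k)$ has the same law as $(\zeta_1c_1,\dots,\zeta_kc_k)$, where the $\zeta_i$ are independent fair signs.

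Let $C$ be the $k\times d$ matrix with rows $c_i$, and let $\Pi$ be the orthogonal projector onto its column space. With $\mathbf 1=(1,\dots,1)^\top$, the Cauchy–Schwarz inequality gives, for every vector $u$,
$$\Big(\sum_i u\cdot c_i\Big)^2=(\Pi\mathbf 1\cdot Cu)^2\le(\mathbf 1^\top\Pi\mathbf 1)\sum_i(u\cdot c_i)^2 .$$
This includes the data-dependent choice $u=\hat v$. By (8), a flag for any measure implies $\mathbf 1^\top\Pi\mathbf 1>q_I$.

Multiplying the rows of $C$ by the signs turns $\mathbf 1^\top\Pi\mathbf 1$ into $\zeta^\top\Pi\zeta$. For every fixed orthogonal projector of rank at most $d$, Pinelis [16] proved
$$\mathbb P(\zeta^\top\Pi\zeta\ge q)\le\frac{2e^3}9\,\mathbb P(\chi_d^2\ge q).$$
So the event $\mathbf 1^\top\Pi\mathbf 1>q_I$ has probability at most $\alpha_I$ for independent blocks. By the Lemma it has probability at most $\alpha_I+\delta_I$ for the actual record. Summing over $I$ gives (7). ∎

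Thus, with probability at least one minus the right side of (7), every flagged pair spans a departure from stationarity. Nothing is assumed about the non-stationary parts of the record. There is also no condition on the size of the threshold, the sparsity of the RP or the existence of a normal limit.

## Sensitivity of the method

To scan all positions and durations we use the following family. For each $j\ge1$ with $n2^{-j}\ge2$, put $D_j=\lceil n2^{-j}/j\rceil$. Take the windows of cells
$$t-k+1,\dots,t\qquad\text{and}\qquad t+D_j+1,\dots,t+D_j+k,$$
where $t$ and $k$ are multiples of $D_j$, $2\le k\le n2^{-j}$, and both windows fit in the record. There are at most $j^22^j$ such pairs. We give each the level $\alpha_I=\alpha/(2^{j+1}j^4)$, so the levels sum to less than $\alpha$.

Let $N\to\infty$ with $\alpha$, $h$ and $M$ fixed in form, and with
$$\ln N\ll g\ll b\ll\sqrt w,\qquad w\ll N,\tag{9}$$
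where $\ll$ means that the ratio tends to zero. The regimes may depend on $N$. We consider a transition at time $\tau$ with the following properties.

(i) Each block whose cell lies in $(\tau-w,\tau]$ has the law of $b$ consecutive values of a stationary process with marginal $P$, up to $o(1/N)$ in total variation. The same holds in $(\tau,\tau+w]$ for a process with marginal $Q$. Moreover, $\delta_I\to0$ for pairs within $(\tau-w,\tau+w]$.

(ii) At a threshold $\varepsilon_0$, the vectors $\kappa(P)$ and $\kappa(Q)$ stay in a compact subset of the domain of $M$. Block sums of $h_P$ in the first regime, and of $h_Q$ in the second, have variance $O(b)$.

(iii) Either $\varepsilon_I=\varepsilon_0$, or $\varepsilon_I=\varepsilon_0+O_p(w^{-1/2})$ for independent blocks. In the second case, distances between independent states, each drawn from either regime, have uniformly bounded densities near $\varepsilon_0$.

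Put $v=v(\kappa(P),\kappa(Q))$ and $f=v\cdot(h_P+h_Q)$. The jump and the noise level are
$$\Delta=M(\kappa(P))-M(\kappa(Q)),\qquad\sigma^2=\frac1{2b}\Big[\operatorname{Var}_P\sum_{i\le b}f(y_i)+\operatorname{Var}_Q\sum_{i\le b}f(y_i)\Big].$$
For identical regimes, $\sigma^2/w$ is the first-order variance of the measure in a window of length $w$.

**Theorem 3.** *Assume (9) and (i)–(iii), with $\sigma$ bounded away from zero. Suppose that, for a fixed $\gamma>0$,*
$$\Delta^2\ge(1+\gamma)\,\frac{4\sigma^2\ln(N/w)}{w}.\tag{10}$$
*Then, with probability tending to one, a pair within $(\tau-w,\tau+w]$ is flagged, and its observed difference has the sign of $\Delta$.*

*Proof.* Put $w'=w/(b+g)$ and choose $j$ with $n2^{-j-1}<w'\le n2^{-j}$. Then $j=\log_2(N/w)+O(1)\to\infty$ and $D_j=o(w')$. Let $t$ be the largest multiple of $D_j$ with $t(b+g)\le\tau$. Let $k$ be the largest multiple of $D_j$ not exceeding $w'-D_j$. The left window then lies in $(\tau-w,\tau]$ and the right one in $(\tau,\tau+w]$. By (9),
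$$kb\sim w,\qquad b=o(k),\qquad q_I\sim2\ln(N/w)=o(k).\tag{11}$$
By (i) and the Lemma, we may take the blocks to be independent and to have exactly the two stationary laws. Suppose first that $\varepsilon_I=\varepsilon_0$.

The vector $s_L$ is a U-statistic of $k$ independent blocks. By Hoeffding's variance formula and (ii), its variance is $O(1/(kb)+1/k^2)=O(1/w)$. The same holds for $s_R$. Since $|\Delta|\sqrt w\to\infty$,
$$M(s_L)-M(s_R)=\Delta\,(1+o_p(1)),\qquad\hat v=v+O_p(w^{-1/2}).\tag{12}$$

Next consider
$$Z_i=v\cdot\mathbb E[c_i\mid L_i,R_i]=\frac1b\sum_{y\in L_i}f(y)-\frac1b\sum_{y\in R_i}f(y).$$
These variables are independent, identically distributed and bounded. Their mean is $\Delta$ by (1), and their variance is $2\sigma^2/b$. Put $\mu=\mathbb EZ_i^2=\Delta^2+2\sigma^2/b$, which is at least of order $1/b$. Boundedness gives $\operatorname{Var}Z_i^2=O(\mu)$, and $k\mu\to\infty$ by (11). Hence $k^{-1}\sum_iZ_i^2=\mu\,(1+o_p(1))$.

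Given $(L_i,R_i)$, the vector $c_i$ is an average of $k-1$ independent bounded terms. Together with (12) this yields
$$\frac1k\sum_i(\hat v\cdot c_i-Z_i)^2=O_p(1/k)=o_p(\mu).$$
Therefore
$$W_I^2=(1+o_p(1))\,\frac{q_I\mu}k=(1+o_p(1))\Big[o(\Delta^2)+\frac{4\sigma^2\ln(N/w)}w\Big].$$
By (10) and (12), condition (5) holds with probability tending to one.

Finally, suppose the threshold moves by $O(w^{-1/2})$. A count changes only if one of the distances entering it lies that close to $\varepsilon_0$. For states in different blocks this has probability $O(w^{-1/2})$, by (iii). By Markov's inequality, $s_L$ and $s_R$ change by $O_p(w^{-1/2})$, so (12) persists. The mean squared change of the bounded vectors $c_i$ is also $O_p(w^{-1/2})$, which is $o_p(1/b)$ by (9). So the estimate of $W_I$ persists as well. ∎

The procedure does not know $\tau$, $w$, $\sigma$ or the regimes. We now show that the constant in (10) cannot be lowered.

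Fix $\varepsilon_0$ and any baseline for which $y_i$ is a stationary, uniformly ergodic Markov chain. White noise is one example. Denote its kernel by $K$ and its invariant law by $\pi$, with $\kappa(\pi)$ in the domain of $M$. Put
$$f_0=2\nabla M(\kappa(\pi))\cdot(h_\pi-\kappa(\pi)),$$
and assume that its long-run variance $\sigma_0^2$ is positive.

**Theorem 4.** *Assume (9) and fix $0<\gamma<1$. There is a family of record laws satisfying (i)–(iii), with $\sigma\to\sigma_0$ and*
$$\Delta^2=(1-\gamma+o(1))\,\frac{4\sigma^2\ln(N/w)}w,$$
*that has the following property. Every test with false-alarm probability at most $\alpha$ on the baseline has power at most $\alpha+o(1)$ against some member of the family. This holds even if the test knows $K$ and $w$.*

*Proof.* We use the standard martingale decomposition for Markov chains. The function $F=\sum_{i\ge0}K^if_0$ is bounded and satisfies $F-KF=f_0$. Put
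$$\psi(y,y')=F(y')-KF(y),\qquad V(y)=\int\psi(y,y')^2K(y,dy').$$
Then $\psi$ has conditional mean zero and $\pi V=\sigma_0^2$. For small $z$, define the kernel
$$K_z(y,dy')=\big(1+z\psi(y,y')\big)K(y,dy').$$
It allows the same transitions as $K$, so it again generates extended states.

Some power of $K$ contracts total variation by a factor $1/4$. For small $z$, any product of that many kernels from $\{K,K_z,K_{-z}\}$ therefore contracts by a factor $1/2$. All chains built from these kernels thus mix exponentially with common constants, and the invariant law $\pi_z$ of $K_z$ is within $O(z)$ of $\pi$. Consequently
$$\begin{aligned}M(\kappa(\pi_z))-M(\kappa(\pi))&=\pi_zf_0+O(z^2)=\pi_z(K_z-K)F+O(z^2)\\&=z\,\pi_zV+O(z^2)=z\sigma_0^2+O(z^2).\end{aligned}$$

Choose $z>0$ with $wz^2\sigma_0^2=(1-\gamma)\ln(N/w)$, so that $z\to0$. Divide the transitions of the chain into $J=\lfloor(N-1)/2w\rfloor$ slots of length $2w$. The $j$-th alternative uses $K_z$ in the first half of slot $j$, $K_{-z}$ in the second half, and $K$ elsewhere.

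Uniform mixing and $g\gg\ln N$ give (i) and (ii), and the threshold is fixed. Up to an additive constant, $f$ converges uniformly to $f_0$. Its covariances converge at each lag and have a common geometric bound, so $\sigma\to\sigma_0$. The jump $\Delta=2z\sigma_0^2(1+o(1))$ has the stated size.

The likelihood ratio $\Lambda_j$ of the $j$-th alternative is the product of the factors $1\pm z\psi(y_{i-1},y_i)$ over slot $j$. Under the baseline, the $\Lambda_j-1$ are martingale differences. Fix $1<\nu<\min\{2,1/(1-\gamma)\}$ and put $\omega=\nu(\nu-1)z^2/2$. Let $A$ be a bounded solution of $A-KA=V-\sigma_0^2$, and put $u=1+\omega A$. Taylor expansion gives, uniformly in $y$,
$$\int(1\pm z\psi)^\nu u(y')\,K(y,dy')=1+\omega V(y)+\omega KA(y)+O(z^3)\le\big(1+\omega\sigma_0^2+O(z^3)\big)\,u(y).$$
For small $z$ we have $1/2\le u\le3/2$. Iterating $2w$ times yields
$$\mathbb E\Lambda_j^\nu\le3\exp\big[(1+o(1))\,\nu(\nu-1)\,wz^2\sigma_0^2\big].$$

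For martingale differences $X_j$ and $1\le\nu\le2$, the von Bahr–Esseen inequality [20] states that $\mathbb E|\sum X_j|^\nu\le2\sum\mathbb E|X_j|^\nu$. With $\bar\Lambda=J^{-1}\sum_j\Lambda_j$ we obtain
$$\mathbb E|\bar\Lambda-1|^\nu\le(N/w)^{(\nu-1)[\nu(1-\gamma)-1]+o(1)}\to0 .$$
The power of any test, averaged over the $J$ alternatives, is at most $\alpha+\mathbb E|\bar\Lambda-1|$. This proves the claim. ∎

Theorem 4 covers all tests, including those that make no use of recurrences.

## Illustration of the method

We evaluate the memory term (6) analytically for the two kinds of model system considered in [4].

(1) A stable autoregressive process with Gaussian innovations has exponentially decaying $\beta$ [21]. No jitter is needed. The multiscale family has at most $n(\log_2n)^2$ pairs, so a gap proportional to $\ln N$ makes the sum in (7) smaller than $1/N$.

If the mixing rate is unknown, one may take $g=\lceil\ln^{1.1}N\rceil$ and $b=\lceil\ln^{1.2}N\rceil$. The sum in (7) then vanishes for every exponential rate, and (9) holds for all durations $\ln^{2.5}N\le w\ll N$. Short records remain difficult. The baseline process of [4] has characteristic roots of modulus $\sqrt{0.972}$, hence a memory of about 70 steps. Its windows of 200 points are too short for our guarantee.

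(2) For the logistic map $x_{i+1}=4x_i(1-x_i)$, write $x_i=\sin^2(2^i\pi u)$ with $u$ uniform on $[0,1]$, and take $\ell=2$. The future in (2) depends only on the binary digits of $u$ beyond position $t+g$. Replace these digits by fresh ones when computing the past. The past keeps its law and becomes independent of the future, and each of its states moves by at most $2\pi\,2^{-g}$. Hence
$$\theta(g)\le2\pi\,2^{-g}.$$
For example, take $10^5$ pairs with $k\le100$ and $kb\le10^4$, and a jitter $\eta=10^{-6}$. A gap of $g=100$ then makes the sum in (7) smaller than $2\times10^{-6}$, although the record contains no noise at all.

More general chaotic systems are covered by a theorem of Fleming-Vázquez [22]. It concerns mixing maps modelled by a Young tower with return-time tails $O(t^{-\chi-1})$, $\chi>0$. For a separately Hölder function $G$ of orbit points, it bounds the difference in (2) by a constant times $g^{-\chi}$ times the sum of $\|G\|_\infty$ and the separate Hölder seminorms of $G$. For Hölder observations this gives $\theta(g)=O(Ng^{-\chi})$.

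Exponential tails allow every $\chi$. They occur for mixing Axiom A attractors, for Collet–Eckmann logistic maps and Benedicks–Carleson Hénon maps, and for finite-horizon Sinai billiards [22,23]. For these systems, when mixing, the sum in (7) vanishes if $g$ is any positive power of $N$ and $\eta$ any negative power.

## Conclusion

Resampling the lines of an RP underestimates the fluctuations of DET so strongly that the false-alarm probability tends to one. Transitions reported on this basis may well be real, but their stated significance is not supported.

Exchanging time blocks gives the explicit bound (5) instead. It controls false alarms at finite sample size, over all scanned positions and window lengths, for stochastic and deterministic dynamics. Under the conditions of Theorems 3 and 4 it also attains the detection limit $2\sigma\sqrt{\ln(N/w)/w}$, so the guarantee costs no sensitivity to leading order.

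The results have limits. A numerical value for (7) requires a bound on the memory of the system, and a window must contain more than $q_I$ blocks before it can be flagged. The two windows must have equal length and share a threshold. Optimality is a worst-case statement for jumps with $w$ homogeneous states on either side, and unequal windows may do better when one regime is much longer. We have not studied the power numerically or reanalysed measured data.
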